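\documentclass[a4paper,oneside]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Equivariant cross--sections of complex Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a unitary representation of a finite group $G$, and let $W_{k}(M)$
be the Stiefel manifold of orthonormal $k$--frames in $M$. We give a necessary
and sufficient arithmetic condition for the fibration $W_{k}(M)\rightarrow
S(M)$ to have an equivariant cross--section, with no restriction on $G$, $M$
or $k$. For free actions we also decide when an equivariant map
$S(M)\rightarrow W_{k}(M)$ exists, and describe the degrees of such maps.

\begin{description}
\item[2020 Mathematics Subject Classification:] 55R25, 55P91, 57R25

\item[Key words and phrases:] Stiefel manifolds; equivariant vector fields;
spherical space forms; $K$--theory
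\end{description}
\end{abstract}

\section{Introduction}

Throughout the paper $G$ is a finite group, a $G$--module is a finite
dimensional unitary representation, and $k\geq 2$ is an integer. Dimensions of
modules are complex dimensions, $R(G)$ is the complex representation ring, and
$\nu _{p}$ is the $p$--adic valuation, with $\nu _{p}(0)=\infty $.

For a $G$--module $M$ with unit sphere $S(M)$ the isometric linear maps
$\mathbb{C}^{k}\rightarrow M$ form the \textsl{complex Stiefel manifold}
$W_{k}(M)$. Evaluation at the first basis vector $e_{1}$ is a $G$--fibration
\begin{equation}
\pi :W_{k}(M)\rightarrow S(M).  \tag{1.1}
\end{equation}
An equivariant cross--section of $\pi $ amounts to $k-1$ invariant vector
fields on $S(M)$ which, together with the position vector, are everywhere
orthonormal for the Hermitian metric. In this paper we decide for all $G$, $M$
and $k$ whether such a cross--section exists. As an application we solve the
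existence problem for equivariant maps $S(M)\rightarrow W_{k}(M)$ when the
action on $S(M)$ is free.

For the trivial group the problem was studied by James \cite{J}, and was
solved by Atiyah--Todd \cite{AT} and Adams--Walker \cite{AW}. A cross--section
exists if and only if $\dim M$ is divisible by the number $b_{k}$ defined by
\begin{equation}
\nu _{p}(b_{k})=\max \{j+\nu _{p}(j)\mid 1\leq j\leq \tfrac{k-1}{p-1}\},
\tag{1.2}
\end{equation}
where the maximum of the empty set is $0$. Following the work of Becker
\cite{B} and Namboodiri \cite{N} on real vector fields, \"{O}nder \cite{On}
treated the fibration (1.1) under restrictions on the group and on the fixed
point sets. Obiedat \cite{Ob} removed the restriction on orbit types by a
reduction to equivariant $J$--groups of projective spaces. Equivariant maps
from spheres to complex Stiefel manifolds, for a cyclic group of scalars, were
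studied by Astey--Gitler--Micha--Pastor \cite{AGMP}. Their existence was posed
as a problem by Duan and Huang \cite[Problem (B)]{DH}. Further remarks on
earlier work are collected in Section 4.4.

We begin with the condition that governs the answer. For a $G$--module $N$ put
\begin{equation*}
\lambda _{N}(t)=\sum\nolimits_{i}(-t)^{i}\Lambda ^{i}N\in R(G)[t],\qquad
e(N)=\lambda _{N}(1).
\end{equation*}
When $G\neq 1$ acts freely on $S(N)$ we call $N$ a \textsl{free} module. A
free module is called $k$\textsl{--divisible} if its Euler class $e(N)$
divides $\lambda _{N}(t)$ in the ring $R(G)[t]/(t-1)^{k}$. Explicitly, this
means that
\begin{equation}
\sum\nolimits_{i}(-1)^{i}\tbinom{i}{j}\Lambda ^{i}N\in e(N)\cdot R(G)\quad
\text{for }1\leq j<k.  \tag{1.3}
\end{equation}
For a module $V$ over a cyclic group let $V_{f}$ be the sum of the isotypic
components of $V$ that belong to faithful characters. If the group is
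nontrivial, then $V_{f}$ is a free module, possibly zero.

\bigskip

\noindent \textbf{Theorem 1.1.} \textsl{The fibration (1.1) has a
$G$--equivariant cross--section if and only if the following two conditions
hold:}

\begin{enumerate}
\item[i)] \textsl{$b_{k}$ divides $\dim M^{H}$ for every subgroup $H$ of $G$;}

\item[ii)] \textsl{whenever $H\lhd K\subseteq G$ and $K/H$ is a nontrivial
cyclic group of prime power order, the $K/H$--module $(M^{H})_{f}$ is
$k$--divisible.}
\end{enumerate}

In particular, all the obstructions are already present on the cyclic
subquotients of $G$. Condition ii) depends on the characters occurring in $M$,
and not merely on the dimensions of the fixed point sets, see Example 4.4. For
$k\geq 3$ the theorem also settles the problem for compact Lie groups, see
Corollary 4.5.

Assume next that $M$ is free of dimension $n$. The complex vector bundle
$S(M)\times _{G}M$ over the spherical space form $S(M)/G$ is, as a real
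bundle, the sum of the tangent bundle and a trivial line. It has $k$ linearly
independent complex sections exactly when there is a $G$--map
$\varphi :S(M)\rightarrow W_{k}(M)$. The \textsl{degree} of $\varphi $ is the
degree of $\pi \circ \varphi $. Let $h_{n,k}$ be the classical James number,
namely the least positive degree of a non--equivariant map
$S^{2n-1}\rightarrow W_{k}(\mathbb{C}^{n})$.

\bigskip

\noindent \textbf{Theorem 1.2.} \textsl{For a free $G$--module $M$ of
dimension $n\geq k$ the following statements are equivalent:}

\begin{enumerate}
\item[a)] \textsl{there is a $G$--map $S(M)\rightarrow W_{k}(M)$;}

\item[b)] \textsl{$M$ is $k$--divisible;}

\item[c)] \textsl{$M$ is $k$--divisible over every nontrivial cyclic subgroup
of prime power order.}
\end{enumerate}

\noindent \textsl{When they hold, the degrees of such maps are exactly the
multiples $d$ of $h_{n,k}$ with $d\equiv 1\bmod |G|$.}

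\bigskip

For a group of scalars these conditions can be solved in closed form. Set
\begin{equation}
\kappa _{p}(k)=\max_{1\leq j<k}\left( \left\lfloor \tfrac{j-1}{p-1}
\right\rfloor +\nu _{p}(j)\right) ,\qquad b_{k}(m)=m\prod_{p\mid m}p^{\kappa
_{p}(k)}.  \tag{1.4}
\end{equation}

\begin{center}
\textbf{Table 1.1.} The first values of $\kappa _{p}(k)$

\smallskip

\begin{tabular}{l|c|c|c|c|c|c|c|c|c}
\hline\hline
$k$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$ \\ \hline
$p=2$ & $0$ & $2$ & $2$ & $5$ & $5$ & $6$ & $6$ & $10$ & $10$ \\ \hline
$p=3$ & $0$ & $0$ & $2$ & $2$ & $2$ & $3$ & $3$ & $3$ & $6$ \\ \hline
$p=5$ & $0$ & $0$ & $0$ & $0$ & $2$ & $2$ & $2$ & $2$ & $2$ \\ \hline\hline
\end{tabular}
\end{center}

\noindent \textbf{Theorem 1.3.} \textsl{Let $\mathbb{Z}/m$, $m\geq 2$, act on
$\mathbb{C}^{n}$ as the group of $m$--th roots of unity, and let $n\geq k$.}

\begin{enumerate}
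\item[i)] \textsl{An equivariant map $S^{2n-1}\rightarrow
W_{k}(\mathbb{C}^{n})$ exists if and only if $b_{k}(m)$ divides $n$.}

\item[ii)] \textsl{An equivariant cross--section exists if and only if both
$b_{k}$ and $b_{k}(m)$ divide $n$.}
\end{enumerate}

The necessity of our conditions is a short argument in $K$--theory. For the
sufficiency let $\eta $ be the Hopf bundle on $\mathbb{C}P^{k-1}$. In Section
2 we translate $k$--divisibility into a statement about the Adams operations
on $M\otimes (\eta -1)$. In Section 3 this statement is used to construct a
stable fibre homotopy trivialization of $M\otimes \eta $. In Section 4 we show
that, once such a trivialization exists, every cross--section over the more
singular strata of $S(M)$ extends over the next stratum. The computations with
binomial coefficients and Bernoulli numbers are carried out in Section 5.

\section{The obstruction in $K$--theory}

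Let $X=\mathbb{C}P^{k-1}$, with trivial action and base point $x_{0}=[e_{1}]$,
and let $\eta $ be the dual of the tautological line bundle. Writing $t=[\eta
]$ and $y=t-1$ we have $K_{G}(X)=R(G)[y]/(y^{k})$. The fibre of $M\otimes \eta
$ at a line $l$ is $\mathrm{Hom}(l,M)$, and the fibre at $x_{0}$ is identified
with $M$. The fibrewise one point compactification of a vector bundle $\alpha
$ is denoted by $S^{\alpha }$. After proving necessity, we convert the
conditions of Theorem 1.1 into the form needed in Section 3.

\subsection{Necessity of the conditions}

A frame $\mathbb{C}^{k}\rightarrow M$ restricts to every line in
$\mathbb{C}^{k}$. Hence a $G$--map $S(M)\rightarrow W_{k}(M)$ defines a
$G$--section of $S(M\otimes \eta )$ over $S(M)\times X$. Any such section
extends radially to a fibrewise $G$--map
\begin{equation}
X\times S^{M}\rightarrow S^{M\otimes \eta }  \tag{2.1}
\end{equation}
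which preserves the zero sections.

\bigskip

\noindent \textbf{Lemma 2.1.} \textsl{If (1.1) has an equivariant
cross--section, then i) and ii) of Theorem 1.1 hold. If $M$ is free and
$S(M\otimes \eta )$ has a $G$--section over $S(M)\times X$, then $M$ is
$k$--divisible.}

\bigskip

\noindent \textbf{Proof.} Since $W_{k}(M)^{H}=W_{k}(M^{H})$, an equivariant
cross--section restricts to one for $M^{H}$. Thus i) follows from the theorem
of Atiyah and Todd.

For ii) put $C=K/H$ and write $M^{H}=N\oplus V$, where $N=(M^{H})_{f}$ and $V$
is the fixed space of the subgroup of $C$ of prime order. Let $f$ be the map
(2.1) for the $C$--module $M^{H}$. It restricts to a map $f^{\prime }:X\times
S^{V}\rightarrow S^{V\otimes \eta }$. The maps $f$ and $f^{\prime }$ pull the
Thom classes in $K_{C}$--theory back to $u$ and $u^{\prime }$ times the Thom
classes, where $u,u^{\prime }\in K_{C}(X)$. As $f^{\prime }$ is the identity
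over $x_{0}$, the element $u^{\prime }$ is a unit. Restriction to $X\times
S^{V}$ gives $\lambda _{N}(t)u^{\prime }=u\cdot e(N)$, which proves ii). The
last assertion follows in the same way by restricting (2.1) to the zero
sections. $\square $

\subsection{Cyclic groups}

For the rest of Section 2 fix a prime $p$. Let $C$ be cyclic of order
$m=p^{a}>1$ with a faithful character $x$, and put
\begin{equation*}
\overline{R}=\mathbb{Z}_{(p)}[x]/(1+x+\cdots +x^{m-1}).
\end{equation*}
This is a local ring in which $1-x^{q}$ divides $m$ whenever $p\nmid q$. For a
free module $N=x^{q_{1}}+\cdots +x^{q_{n}}$ we can therefore define
\begin{equation*}
\Theta (N)=\frac{\lambda _{N}(t)}{e(N)}=\prod_{i}\frac{1-x^{q_{i}}t}
{1-x^{q_{i}}}\in (\overline{R}\otimes \mathbb{Q})[y]/(y^{k}).
\end{equation*}
An element of this ring is called \textsl{integral} if its coefficients lie in
$\overline{R}$.

\bigskip

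\noindent \textbf{Lemma 2.2.} \textsl{$N$ is $k$--divisible if and only if
$\Theta (N)$ is integral.}

\bigskip

\noindent \textbf{Proof.} One direction is clear. Assume that $\Theta (N)$ is
integral and $n>0$. The element $e(N)$ is not a unit of $\overline{R}$, while
the coefficient of $y^{n}$ in $\lambda _{N}(t)$ is a unit. Hence $n\geq k$. The
only possible denominators of $\Theta (N)$ are powers of $p$, so $\Theta (N)$
is the image of some $u\in R(C)[y]/(y^{k})$. The coefficients of $\lambda
_{N}(t)-u\cdot e(N)$ are then integer multiples of the regular representation.
They vanish, because setting $x=1$ gives $(-y)^{n}=0$. $\square $

\bigskip

For $p\nmid q$ define $\beta _{j}(q)\in \overline{R}\otimes \mathbb{Q}$, and
for $r\geq 0$ define $\delta _{r}\in \mathbb{Z}$, by
\begin{equation*}
\log \frac{1-x^{q}e^{s}}{1-x^{q}}=\sum_{j\geq 1}\beta _{j}(q)\frac{s^{j}}{j!},
\qquad \delta _{r}=\max_{1\leq j\leq r}\left( 2j+1+\nu _{2}(j)\right) .
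\end{equation*}
The next two lemmas are elementary. They are proved in Section 5.

\bigskip

\noindent \textbf{Lemma 2.3.} \textsl{Let $n\geq 0$.}

\begin{enumerate}
\item[i)] \textsl{$nx$ is $k$--divisible if and only if $\nu _{p}(n)\geq
a+\kappa _{p}(k)$.}

\item[ii)] \textsl{For $m=p$, the module $n(x+\cdots +x^{p-1})$ is
$k$--divisible if and only if $\nu _{p}(n)\geq \nu _{p}(b_{k})$.}

\item[iii)] \textsl{For $m=4$, the module $n(x+x^{-1})$ is $k$--divisible if
and only if $\nu _{2}(n)\geq \delta _{\lfloor (k-1)/2\rfloor }$.}
\end{enumerate}

\noindent \textbf{Lemma 2.4.} \textsl{If $m>2$, $c\in \mathbb{Z}_{(p)}$ and
$c\beta _{j}(1)\in \overline{R}$, then $\nu _{p}(c)\geq a+\nu _{p}(j)$.}

\bigskip

If $p$ is odd let $\ell >0$ be an integer generating $(\mathbb{Z}/p^{2})
^{\times }$, and if $p=2$ let $\ell =5$. Write $\psi $ and $\tau $ for the
Adams operations $\psi ^{\ell }$ and $\psi ^{-1}$. For a $p$--group $P$,
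possibly trivial, put
\begin{equation*}
L_{k}=y\mathbb{Z}_{(p)}[y]/(y^{k}),\quad F(P)=R(P)\otimes L_{k},\quad
E(P)=(\psi -1)F(P)+(\tau -1)F(P).
\end{equation*}
On $R(P)$ the operations $\psi $ and $\tau $ are Galois conjugations, so they
permute the irreducible characters. On $L_{k}$ they are given by $\psi
t=t^{\ell }$ and $\tau t=t^{-1}$. Modulo $y^{j+1}$ the operator $\psi $ acts
on $R(P)\otimes y^{j}$ as $\ell ^{j}$ times an automorphism of finite order.
Consequently,
\begin{equation}
\psi -1\text{ is bijective on }F(P)\otimes \mathbb{Q}.  \tag{2.2}
\end{equation}
Note also that $(1+\tau )E(P)\subseteq (\psi -1)F(P)$.

\bigskip

\noindent \textbf{Theorem 2.5.} \textsl{Let $m>2$. A free $C$--module $N$ is
$k$--divisible if and only if $N\otimes y\in E(C)$.}

\bigskip

\noindent \textbf{Proof.} Let $F_{f}$ be the sum of the groups $x^{q}\otimes
L_{k}$ with $p\nmid q$. Both $F_{f}$ and its evident complement in $F(C)$ are
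stable under $\psi $ and $\tau $. Hence $E_{f}=E(C)\cap F_{f}$ equals $(\psi
-1)F_{f}+(\tau -1)F_{f}$. With $s=\log t$ define a linear map
\begin{equation*}
\theta :F_{f}\otimes \mathbb{Q}\rightarrow \overline{R}\otimes L_{k}\otimes
\mathbb{Q},\qquad \theta (x^{q}\otimes s^{j})=\beta _{j}(q)s^{j}.
\end{equation*}
The elements $z=x^{q}\otimes (t^{i}-1)$, $i\in \mathbb{Z}$, span $F_{f}$ and
satisfy
\begin{equation*}
\exp \theta (z)=(1-x^{q}t^{i})/(1-x^{q}).
\end{equation*}
In particular $\exp \theta (N\otimes y)=\Theta (N)$. Let $T$ be the set of
$z\in F_{f}$ for which $\exp \theta (z)$ is integral. By the binomial series
$T$ is a $\mathbb{Z}_{(p)}$--submodule. In view of Lemma 2.2 it suffices to
prove $T=E_{f}$.

For $z=x^{q}\otimes (t^{i}-1)$ we have
\begin{equation*}
\exp \theta (\tau z-z)=t^{-i},\qquad \exp \theta (\psi z-z)=\frac
{1+x^{q}t^{i}+\cdots +(x^{q}t^{i})^{\ell -1}}{1+x^{q}+\cdots +x^{q(\ell -1)}}.
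\end{equation*}
The last denominator is a unit of $\overline{R}$ since $p\nmid \ell $. Thus
$E_{f}\subseteq T$.

Conversely, let $z\in T$ be divisible by $y^{j}$, where $1\leq j<k$. By
induction it is enough to show that $z$ is congruent modulo $E_{f}$ to an
element divisible by $y^{j+1}$. Since $\ell $ and $-1$ generate
$(\mathbb{Z}/m)^{\times }$, every faithful character is carried to $x$ by a
composite of $\psi $ and $\tau $. After changing $z$ by an element of $E_{f}$
we may thus assume that $z\equiv c\,x\otimes y^{j}\bmod y^{j+1}$. The
coefficient of $y^{j}$ in $\exp \theta (z)$ is then $c\beta _{j}(1)$, so that
$\nu _{p}(c)\geq a+\nu _{p}(j)$ by Lemma 2.4.

Let $o$ be the order of $\ell $ modulo $m$. By the choice of $\ell $, and
since $m>2$, we have $\nu _{p}(\ell ^{oj}-1)=a+\nu _{p}(j)$. As
\begin{equation*}
(\psi ^{o}-1)(x\otimes y^{j})\equiv (\ell ^{oj}-1)\,x\otimes y^{j}\bmod
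y^{j+1},
\end{equation*}
subtracting a multiple of this element of $E_{f}$ removes the leading term of
$z$. $\square $

\bigskip

\noindent \textbf{Corollary 2.6.} \textsl{Let $m>2$ and $k\leq p$. The free
module $x^{q_{1}}+\cdots +x^{q_{n}}$ is $k$--divisible if and only if}
\begin{equation*}
q_{1}^{-j}+\cdots +q_{n}^{-j}\equiv 0\bmod m\quad \text{\textsl{for }}1\leq
j<k.
\end{equation*}

\noindent \textbf{Proof.} For $k\leq p$ the powers $s^{j}$, $1\leq j<k$, form a
basis of $L_{k}$ consisting of eigenvectors of $\psi $ and $\tau $, and
$y=\sum s^{j}/j!$. The preceding proof shows that the $j$--th summand of
$F_{f}/E_{f}$ is generated by $x\otimes s^{j}$ and is annihilated by $m$. The
assignment $x^{q}\otimes s^{j}\mapsto q^{-j}$ is invariant under $\psi $ and
$\tau $, and so identifies this summand with $\mathbb{Z}/m$. $\square $

\bigskip

Put $w=(1+\tau )y=y^{2}/t$.

\bigskip

\noindent \textbf{Lemma 2.7.} \textsl{Let $n\geq 0$. If $\nu _{p}(n)\geq \nu
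_{p}(b_{k})$, then $nw\in (\psi -1)L_{k}$. For $p=2$ one has, more precisely,
$nw\in (\psi -1)L_{k}$ if and only if $\nu _{2}(n)\geq \delta _{\lfloor
(k-1)/2\rfloor }$.}

\bigskip

\noindent \textbf{Proof.} For $p$ odd let $N$ be the module in ii) of Lemma
2.3. By Theorem 2.5, $N\otimes w=(1+\tau )(N\otimes y)$ lies in $(\psi
-1)F(C)$. Setting $x=1$ gives $n(p-1)w\in (\psi -1)L_{k}$.

For $p=2$ let $N$ be the module in iii) of Lemma 2.3. Here $\psi $ acts
trivially on $R(C)$, and
\begin{equation*}
(1+\tau )(N\otimes y)=(x+x^{-1})\otimes nw,\qquad N\otimes y\equiv x\otimes
nw\bmod (\tau -1)F(C).
\end{equation*}
Hence $N\otimes y\in E(C)$ if and only if $nw\in (\psi -1)L_{k}$. The claims
follow from Theorem 2.5, Lemma 2.3 and the inequality $\delta _{\lfloor
(k-1)/2\rfloor }\leq \nu _{2}(b_{k})$, which is evident from (1.2). $\square $

\subsection{Groups of prime power order}

A module $M$ over a $p$--group $P$ is called \textsl{admissible} if it
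satisfies ii) of Theorem 1.1 and $\nu _{p}(\dim M^{H})\geq \nu _{p}(b_{k})$
for all subgroups $H$ of $P$.

\bigskip

\noindent \textbf{Theorem 2.8.} \textsl{Let $M$ be admissible. If $(p,k)\neq
(2,2)$, then $M\otimes y\in E(P)$. If $p=k=2$, the same holds modulo the span
of the elements $V\otimes y$ with $V$ irreducible of quaternionic type.}

\bigskip

\noindent \textbf{Proof.} By (2.2) there is a unique $z\in F(P)\otimes
\mathbb{Q}$ with
\begin{equation}
(\psi -1)z=(1+\tau )(M\otimes y).  \tag{2.3}
\end{equation}
We first show that $z\in F(P)$. An irreducible character $V$ of $P$ is induced
from a linear character $\chi $ of a subgroup $K$. Put $H=\ker \chi $,
$C=K/H$ and $N=(M^{H})_{f}$. The additive map $\rho :R(P)\rightarrow R(C)$,
$U\mapsto (U^{H})_{f}$, commutes with $\psi $ and $\tau $. By Frobenius
reciprocity the coefficient of $V$ in $z$ is the coefficient of $\chi $ in
$\rho z$. By (2.2) it therefore suffices to show that
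\begin{equation*}
(1+\tau )(N\otimes y)\in (\psi -1)F(C).
\end{equation*}
If $|C|>2$ this follows from Theorem 2.5. If $|C|\leq 2$, then $N=n\chi $,
where $n$ is $\dim M^{K}$ or $\dim M^{H}-\dim M^{K}$. The element in question
is then $\chi \otimes nw$, and Lemma 2.7 applies. Thus $z\in F(P)$.

For $p$ odd the theorem follows, since $2M\otimes y=(\psi -1)z-(\tau
-1)(M\otimes y)$.

Let $p=2$. We have $(1+\tau )(yw^{i-1})=w^{i}$, and the elements
$y,w,yw,w^{2},\ldots $ have leading terms $y,y^{2},y^{3},y^{4},\ldots $. Hence
$L_{k}$ is free over the group ring of $\{1,\tau \}$ when $k$ is odd. When
$k=2r$ it is the sum of a free module and the line spanned by $yw^{r-1}$, on
which $\tau =-1$. The part of $F(P)$ belonging to the characters $V\neq
\overline{V}$ is always free.

By (2.2) the element $z$ is $\tau $--invariant, so $z=(1+\tau )z^{\prime }$
with $z^{\prime }\in F(P)$. By (2.3) the operator $1+\tau $ annihilates
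$M\otimes y-(\psi -1)z^{\prime }$. For $k$ odd this proves the theorem. For
$k=2r$ it gives
\begin{equation}
M\otimes y\equiv \sum\nolimits_{V=\overline{V}}c_{V}V\otimes yw^{r-1}\bmod
E(P),\qquad c_{V}\in \mathbb{Z}_{(2)}.  \tag{2.4}
\end{equation}
For $V=\overline{V}$ the class of $V\otimes yw^{r-1}$ in $F(P)/E(P)$ is
annihilated by $2$, and it depends only on the $\psi $--orbit $O$ of $V$. It
remains to examine the parity of $c_{O}=\sum_{V\in O}c_{V}$. Let $n_{O}$ be
the sum of the multiplicities in $M$ of the members of $O$. Adding up the
coefficients of these members in (2.4) we obtain
\begin{equation}
n_{O}y-c_{O}yw^{r-1}\in (\psi -1)L_{2r}+(\tau -1)L_{2r}.  \tag{2.5}
\end{equation}

\noindent \textbf{Case 1.} $r\geq 2$. Lift (2.5) to $L_{2r+1}$, at the cost of
a multiple of $w^{r}$, and apply $1+\tau $. This gives
\begin{equation*}
n_{O}w-cw^{r}\in (\psi -1)L_{2r+1}\quad \text{with }c\equiv c_{O}\bmod 2.
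\end{equation*}
Reducing to $L_{2r-1}$ we get $\nu _{2}(n_{O})\geq \delta _{r-1}\geq 2r-1$
from Lemma 2.7. Therefore $\nu _{2}(4rn_{O})\geq \delta _{r}$, and the same
lemma yields $4rcw^{r}\in (\psi -1)L_{2r+1}$. Since $\psi w^{r}=5^{2r}w^{r}$
in $L_{2r+1}$, (2.2) forces
\begin{equation*}
\nu _{2}(4rc)\geq \nu _{2}(5^{2r}-1)=3+\nu _{2}(r).
\end{equation*}
Thus $c_{O}$ is even.

\smallskip

\noindent \textbf{Case 2.} $r=1$. Now (2.5) reads $c_{O}\equiv n_{O}\bmod 2$,
and only the orbits $O$ of real type need to be considered. Such an $O$ is a
full Galois orbit. By Roquette \cite{Ro} an irreducible character of a
$2$--group has Schur index $1$ over $\mathbb{Q}$ unless it is of quaternionic
type. Hence $\sum_{V\in O}V$ is afforded by a rational representation. By
Ritter and Segal \cite{Ri,Sg} a rational representation of a $p$--group is a
difference of permutation representations. Therefore $n_{O}$ is an integral
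combination of the numbers $\dim M^{H}$, all of which are even. $\square $

\section{Construction of stable fibre maps}

Write $\{-,-\}^{G}$ for the groups of maps in the $G$--equivariant stable
category \cite{LMS}. Let $\alpha $ and $\beta $ be $G$--vector bundles over a
finite $G$--complex $Y$, and let $A$ be a subcomplex. We denote by $\omega
_{G}(Y,A;\alpha ,\beta )$ the group of stable fibrewise pointed $G$--maps
$S^{\alpha }\rightarrow S^{\beta }$ that are trivial over $A$. It is the
zeroth equivariant stable cohomotopy group of the relative Thom spectrum of
$\alpha -\beta $. It is thus part of a cohomology theory with restrictions and
transfers, and it is a module over the Burnside ring
$A(G)=\{S^{0},S^{0}\}^{G}$.

For $b\in A(G)$ let $\deg _{H}b$ be the degree on the $H$--fixed points. These
degrees determine $b$. We shall use two standard facts.

\begin{enumerate}
\item[(3.1)] Suppose that $f\in \omega _{G}(X;\alpha ,\beta )$ is an
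equivalence on the fibre at $x_{0}$. Then composition with $f$ is an
isomorphism $\omega _{G}(Y,A;\gamma ,\alpha )\rightarrow \omega
_{G}(Y,A;\gamma ,\beta )$ for every finite pair $(Y,A)$ over $X$ and every
$\gamma $. The same holds after localization at $p$. Both statements follow by
induction on cells and the five lemma.

\item[(3.2)] (Dress \cite{Dr}.) The maximal ideals of $A(G)$ are the ideals
$\mathfrak{q}(H,p)=\{b\mid \deg _{H}b\equiv 0\bmod p\}$. Let $O^{p}(H)$ be the
smallest normal subgroup of $H$ of $p$--power index. Each of the relations
$\mathfrak{q}(K,p)=\mathfrak{q}(H,p)$ and $\ker \deg _{K}\subseteq
\mathfrak{q}(H,p)$ holds if and only if $O^{p}(K)$ and $O^{p}(H)$ are
conjugate. In particular $A(P)_{(p)}$ is local for a $p$--group $P$.
\end{enumerate}

Let $I_{G}(M)\subseteq A(G)$ be the image of $\omega _{G}(X;M,M\otimes \eta )$
under restriction to $x_{0}$. It is an ideal. We show that it is the unit
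ideal under the conditions of Theorem 1.1, and then prove a lemma on extending
stable maps.

\subsection{The ideal $I_{P}(M)$ for a $p$--group}

\noindent \textbf{Lemma 3.1.} \textsl{If $M$ is an admissible module over a
$p$--group $P$, then $I_{P}(M)$ contains a unit of $A(P)_{(p)}$.}

\bigskip

\noindent \textbf{Proof.} Let $D=R(P)\otimes \widetilde{K}(X)$. Let $T\subseteq
D$ consist of the differences $\beta -\alpha $ of complex $P$--bundles for
which there is a stable fibrewise $P$--map $S^{\alpha }\rightarrow S^{\beta }$
of underlying degree prime to $p$. This condition depends only on the
difference. The fibres of $\alpha $ and $\beta $ are isomorphic, and by (3.2)
such a map is a $p$--local $P$--equivalence on them. By (3.1) there is then a
map of the same kind in the opposite direction. Hence $T$ is a subgroup.

The group $D$ is spanned by the elements $z=V\otimes (t^{i}-1)$, where
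$V=\mathrm{Ind}_{K}^{P}\chi $ and $\chi $ is linear. Since a complex bundle
and its conjugate are isomorphic as real bundles, $\tau z-z\in T$. Let $q>0$
be prime to $p$. The $q$--th power map $\chi \otimes \eta ^{i}\rightarrow \chi
^{q}\otimes \eta ^{iq}$, applied to each summand of the induced bundle, gives
a proper fibrewise $P$--map
\begin{equation*}
V\otimes \eta ^{i}\rightarrow \psi ^{q}V\otimes \eta ^{iq}
\end{equation*}
of degree $q^{\dim V}$. The same construction, with $i=0$ and an inverse of
$q$ modulo $p|P|$, gives a map $\psi ^{q}V\rightarrow V$ of degree prime to
$p$. The product of the two maps shows that $\psi ^{q}z-z\in T$.

If $k=2$ and $V$ is irreducible of quaternionic type, then $V\otimes y\in T$ as
well. Indeed, the loop of complex scalars is null homotopic in $Sp(1)$, so
$V\otimes \eta $ is trivial as a real $P$--bundle over $S^{2}$.

For a prime $q\neq p$ the operation $\psi ^{q}$ is nilpotent on $D/qD$, because
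$\psi ^{q}y\equiv y^{q}\bmod q$. Hence $D=T+qD$, and the finitely generated
group $D/T$ is a finite $p$--group. Theorem 2.8 now gives $M\otimes y\in T$,
which is the assertion. $\square $

\subsection{The ideal $I_{G}(M)$ in general}

\noindent \textbf{Theorem 3.2.} \textsl{If $M$ satisfies i) and ii) of Theorem
1.1, then $1\in I_{G}(M)$.}

\bigskip

\noindent \textbf{Proof.} We show that $I_{G}(M)$ lies in no maximal ideal
$\mathfrak{q}(H,p)$. By (3.2) we may assume that $H=O^{p}(H)$. Let $P/H$ be a
Sylow $p$--subgroup of $\mathrm{N}_{G}(H)/H$. Then $O^{p}(P)=H$, so that
$\mathfrak{q}(H,p)=\mathfrak{q}(P,p)$ and $\mathrm{N}_{G}(P)\subseteq
\mathrm{N}_{G}(H)$. In particular $[\mathrm{N}_{G}(P):P]$ is prime to $p$.

Write $M=M^{H}\oplus V$ as a $P$--module. The $P/H$--module $M^{H}$ is
admissible. Lemma 3.1 provides $f_{1}\in \omega _{P}(X;M^{H},M^{H}\otimes \eta
)$ whose restriction to $x_{0}$ has $\deg _{P}$ prime to $p$.

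For each subgroup $K$ of $P$ not containing $H$ there is, by (3.2), an element
of $A(P)$ with $\deg _{K}=0$ and with $\deg _{P}$ prime to $p$. The product
$\varepsilon $ of these elements restricts to zero in $A(K)$ for all such $K$,
and hence for all isotropy groups of $S(V)$. Filtering $S(V)$ by skeleta we
see that a power $\varepsilon ^{i}$ vanishes in $\{S(V)_{+},S^{0}\}^{P}$. By
the cofibration
\begin{equation*}
S(V)_{+}\rightarrow S^{0}\rightarrow S^{V}
\end{equation*}
it extends to a stable $P$--map $S^{V}\rightarrow S^{0}$. Composing with the
zero section of $V\otimes \eta $ we obtain $f_{2}\in \omega _{P}(X;V,V\otimes
\eta )$. As $V^{P}=0$, its restriction to $x_{0}$ has $\deg _{P}$ equal to
$(\deg _{P}\varepsilon )^{i}$.

Thus $f_{1}\wedge f_{2}$ gives an element $b\in I_{P}(M)$ with $\deg _{P}b$
prime to $p$. Its transfer $\mathrm{Ind}_{P}^{G}b$ lies in $I_{G}(M)$, and
\begin{equation*}
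\deg _{P}(\mathrm{Ind}_{P}^{G}b)=[\mathrm{N}_{G}(P):P]\cdot \deg _{P}b
\end{equation*}
is prime to $p$. $\square $

\subsection{Extension of stable maps}

Let $N$ be a $G$--module of dimension $n\geq k$. An invariant subset $\Sigma
\subseteq S(N)$ is called \textsl{thin} if it is a finite union of unit
spheres of complex subspaces of dimension at most $n-k$, and if $G$ acts
freely on its complement. We allow $\Sigma $ to be empty. Let
$\widehat{\Sigma }\subseteq S^{N}$ be the union of $\{0,\infty \}$ and the
rays through $\Sigma $.

\bigskip

\noindent \textbf{Lemma 3.3.} \textsl{Let $\Sigma $ be thin, and let $Y$ be a
finite pointed complex of dimension at most $2k-2$ with trivial action. Then
the restriction}
\begin{equation*}
\{S^{N}\wedge Y,S^{N}\}^{G}\rightarrow \{\widehat{\Sigma }\wedge
Y,S^{N}\}^{G}
\end{equation*}
\textsl{is surjective.}

\bigskip

\noindent \textbf{Proof.} The cofibration $EG_{+}\rightarrow S^{0}\rightarrow
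\widetilde{E}G$ gives the commutative diagram
\begin{equation*}
\begin{array}{ccc}
\{S^{N}\wedge Y,S^{N}\}^{G} & \rightarrow & \{S^{N}\wedge Y,S^{N}\wedge
\widetilde{E}G\}^{G} \\
\downarrow &  & \downarrow \\
\{\widehat{\Sigma }\wedge Y,S^{N}\}^{G} & \rightarrow & \{\widehat{\Sigma }
\wedge Y,S^{N}\wedge \widetilde{E}G\}^{G}.
\end{array}
\end{equation*}
The right arrow is bijective, since $S^{N}/\widehat{\Sigma }$ is built from
free cells and $\widetilde{E}G$ is non--equivariantly contractible.

The top arrow is the map $\{Y,S^{0}\}^{G}\rightarrow \{Y,\widetilde{E}G\}^{G}$.
By the tom Dieck splitting \cite[Chapter V]{LMS} the fixed point spectrum of
the suspension spectrum of a pointed $G$--complex $Z$ is naturally the wedge,
over conjugacy classes of subgroups $H$, of the homotopy orbit spectra of
$Z^{H}$ under $\mathrm{N}_{G}(H)/H$. The map $S^{0}\rightarrow \widetilde{E}G$
is an equivalence on the summands with $H\neq 1$, and the remaining summand of
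the target is trivial. Hence the top arrow is surjective.

Finally, $S^{N}\wedge EG_{+}$ is built from free cells of dimension at least
$2n$, whereas $\dim (\widehat{\Sigma }\wedge Y)\leq 2n-2$. Therefore
$\{\widehat{\Sigma }\wedge Y,S^{N}\wedge EG_{+}\}^{G}=0$, and the bottom arrow
is injective. The lemma follows. $\square $

\section{Cross--sections and equivariant maps}

We pass from stable maps to frames in two steps. The first produces a section
of the sphere bundle of $N\otimes \eta $, and the second makes that section
linear. Both steps involve only cells on which the group acts freely, so
ordinary obstruction theory applies.

\subsection{From stable maps to frames}

Let $N$ be a $G$--module of dimension $n\geq k$ and put $\xi =N\otimes \eta $.
Let $B\subseteq S(N)\times X$ be a $G$--subcomplex outside which the action is
free. Write $\widehat{B}\subseteq S^{N}\times X$ for the union of $\{0,\infty
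\}\times X$ and the points $(rv,x)$ with $r>0$ and $(v,x)\in B$. A
$G$--section $\sigma $ of $S(\xi )$ over $B$ extends radially to
$\widehat{\sigma }:\widehat{B}\rightarrow S^{\xi }$. It thus defines a class
in the target of the restriction
\begin{equation}
\omega _{G}(X;N,\xi )=\omega _{G}(S^{N}\times X,\infty \times X;0,\xi
)\rightarrow \omega _{G}(\widehat{B},\infty \times X;0,\xi ).  \tag{4.1}
\end{equation}

\noindent \textbf{Lemma 4.1.} \textsl{If the class of $\widehat{\sigma }$ lies
in the image of (4.1), then $\sigma $ extends to a $G$--section of $S(\xi )$
over $S(N)\times X$.}

\bigskip

\noindent \textbf{Proof.} By the homotopy extension property there are a
$G$--module $U$ and a fibrewise $G$--map $X\times (S^{U}\wedge
S^{N})\rightarrow S^{U}\wedge S^{\xi }$ extending $1\wedge \widehat{\sigma }$.
Let $\mathcal{E}\rightarrow X$ be the $G$--bundle whose fibre at $x$ consists
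of the paths $[0,\infty ]\rightarrow \Omega ^{U}(S^{U}\wedge S^{\xi _{x}})$
from the map $u\mapsto u\wedge 0$ to the base point. Assigning to a unit
vector $v$ the path $r\mapsto (u\mapsto u\wedge rv)$ defines a $G$--map $S(\xi
)\rightarrow \mathcal{E}$. Non--equivariantly it is, on each fibre, an
iterated suspension map of $S^{2n-1}$. It is therefore $(4n-3)$--connected.

By adjunction the given extension is a $G$--section of $\mathcal{E}$ over
$S(N)\times X$ which comes from $\sigma $ over $B$. The cells outside $B$ are
free and have dimension at most $2n+2k-3\leq 4n-3$. Hence the section can be
deformed into $S(\xi )$ relative to $B$. $\square $

\bigskip

Let $\Gamma _{k}(N)$ be the space of sections of $S(\xi )\rightarrow X$, that
is, of $S^{1}$--maps $S^{2k-1}\rightarrow S(N)$. The inclusion
$W_{k}(N)\subseteq \Gamma _{k}(N)$ is a map of $U(N)$--equivariant fibre
bundles over $S(N)$. Denote its homotopy fibre by $\Phi $.

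\bigskip

\noindent \textbf{Lemma 4.2.} \textsl{If $k<n$, then $\Phi $ is simply
connected and has finite homotopy groups. The group $\pi _{i}(\Phi )$ has no
$p$--torsion for $i<2p(n-k+1)-3$.}

\bigskip

\noindent \textbf{Proof.} We have $W_{1}=\Gamma _{1}$. For $1\leq j<k$ the
fibrations $W_{j+1}\rightarrow W_{j}$ and $\Gamma _{j+1}\rightarrow \Gamma
_{j}$ have fibres $S^{2(n-j)-1}$ and $\Omega ^{2j}S^{2n-1}$. Fix a frame
$v:\mathbb{C}^{j}\rightarrow N$. A unit vector $u$ orthogonal to its image
gives the section $z\mapsto v(z)+\sqrt{1-|z|^{2}}\,u$ on the top cell $D^{2j}$
of $\mathbb{C}P^{j}$. This is the join decomposition of $S^{2n-1}$, so the map
of fibres is the $2j$--fold suspension.

Thus $\Phi $ is built by fibrations from the fibres of the double suspensions
$S^{2r-1}\rightarrow \Omega ^{2}S^{2r+1}$ with $r\geq n-k+1\geq 2$. By the
theorems of Freudenthal and Serre \cite{S} such a fibre is simply connected,
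has finite homotopy groups, and has no $p$--torsion in homotopy below
dimension $2pr-3$. $\square $

\subsection{Equivariant cross--sections}

\noindent \textbf{Proposition 4.3.} \textsl{Let $N\neq 0$ be a $G$--module
satisfying i) and ii) of Theorem 1.1, and let $\Sigma \subseteq S(N)$ be thin.
Then every equivariant cross--section of $W_{k}(N)\rightarrow S(N)$ over
$\Sigma $ extends equivariantly to $S(N)$.}

\bigskip

\noindent \textbf{Proof.} By (1.2) we have $b_{2}=2$, and $b_{k}\geq 2k$ for
$k\geq 3$. Since $b_{k}$ divides $n=\dim N$ there are two cases.

\smallskip

\noindent \textbf{Case 1.} $n=k=2$. Then $\Sigma $ is empty and $G$ acts
freely on $S(N)$. Every element of prime power order has determinant $1$. This
is clear for order $2$, and follows from Corollary 2.6 for larger orders.
Hence $G\subseteq SU(2)$ commutes with the quaternionic structure $J$ on
$\mathbb{C}^{2}$, and $v\mapsto (v,Jv)$ is an equivariant cross--section.

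\smallskip

\noindent \textbf{Case 2.} $n\geq 2k$. Take $B=\Sigma \times X\cup S(N)\times
x_{0}$. Define $\sigma $ by the given cross--section on $\Sigma \times X$, and
by $\sigma (v,x_{0})=v$. By Theorem 3.2 and (3.1) the map (4.1) is isomorphic
to the corresponding map with $\xi $ replaced by the trivial bundle $N$. Using
the retraction $X\rightarrow x_{0}$, the latter is the direct sum of the
identity of $\{S^{N},S^{N}\}^{G}$ and the restriction in Lemma 3.3 with $Y=X$.
Thus (4.1) is surjective.

By Lemma 4.1 the given cross--section extends to an equivariant cross--section
of $\Gamma _{k}(N)\rightarrow S(N)$. By Lemma 4.2 we have $\pi _{i}(\Phi )=0$
for $i\leq 2n$. Since the cells of $S(N)$ outside $\Sigma $ are free, this
extension can be deformed fibrewise and equivariantly into $W_{k}(N)$,
relative to $\Sigma $. $\square $

\bigskip

\noindent \textbf{Proof of Theorem 1.1.} Necessity is Lemma 2.1. Assume i) and
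ii). Let $H_{1},H_{2},\ldots $ represent the conjugacy classes of isotropy
groups of $S(M)$, with $|H_{1}|\geq |H_{2}|\geq \cdots $, and set
$A_{j}=\bigcup_{i\leq j}G\cdot S(M^{H_{i}})$. Suppose that an equivariant
cross--section has been constructed over $A_{j-1}$, where $A_{0}=\emptyset $.
Put $H=H_{j}$, $N=M^{H}$ and $G^{\prime }=\mathrm{N}_{G}(H)/H$. Then
\begin{equation*}
\Sigma =A_{j-1}\cap S(N)=\bigcup\nolimits_{K\supsetneq H}S(M^{K}).
\end{equation*}
As $H$ is an isotropy group, each of these $M^{K}$ is a proper subspace of $N$.
Its codimension is a multiple of $b_{k}\geq k$. The group $G^{\prime }$ acts
freely outside $\Sigma $, so $\Sigma $ is thin.

The $G^{\prime }$--module $N$ inherits i) and ii) from $M$. Over $\Sigma $ the
cross--section takes values in $W_{k}(M)^{H}=W_{k}(N)$, and by Proposition 4.3
it extends $G^{\prime }$--equivariantly to $S(N)$. All points of
$S(N)\setminus \Sigma $ have isotropy group $H$. The $G$--translates of this
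extension therefore fit together to give an equivariant cross--section over
$A_{j}$. $\square $

\bigskip

\noindent \textbf{Example 4.4.} Let $G=\mathbb{Z}/5$. The three modules
\begin{equation*}
24x,\qquad 12(x+x^{4}),\qquad 6(x+x^{2}+x^{3}+x^{4})
\end{equation*}
have the same fixed point dimensions, and the first two are isomorphic as real
representations. We have $b_{4}=24$ and $b_{5}=2880$. By Theorem 1.1 and
Corollary 2.6, the largest $k$ for which (1.1) has an equivariant
cross--section is $1$, $2$ and $4$, respectively. $\square $

\bigskip

\noindent \textbf{Corollary 4.5.} \textsl{Let $M$ be a unitary representation
of a compact Lie group, and let $k\geq 3$. Then (1.1) has an equivariant
cross--section if and only if the image of the group in $U(M)$ is finite and
satisfies i) and ii) of Theorem 1.1.}

\bigskip

\noindent \textbf{Proof.} Suppose that a cross--section exists and that the
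image contains a circle. Let $q_{1},\ldots ,q_{r}$, $r\geq 1$, be the nonzero
weights of this circle. Apply Theorem 1.1 and Corollary 2.6 to its subgroup of
order $p$. We find that every sufficiently large prime $p$ divides the
numerator of the positive rational number $\sum q_{i}^{-2}$, which is
impossible. $\square $

\subsection{Free actions}

\noindent \textbf{Proof of Theorem 1.2.} Lemma 2.1 shows that a) implies b),
and b) implies c) by restriction. Assume c).

Let $p$ divide $|G|$ and let $C$ be a subgroup of order $p$. The product of the
Galois conjugates of $\Theta (M|_{C})$ is $\Theta (n(x+\cdots +x^{p-1}))$,
which is therefore integral. By Lemmas 2.2 and 2.3,
\begin{equation}
\nu _{p}(n)\geq \nu _{p}(b_{k})\quad \text{for every prime }p\text{ dividing }
|G|.  \tag{4.2}
\end{equation}
Since $M^{H}=0$ for $H\neq 1$, the module $M$ is admissible over every
nontrivial Sylow subgroup.

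\smallskip

\noindent \textbf{Step 1.} \textsl{There is a $G$--map $\varphi
:S(M)\rightarrow \Gamma _{k}(M)$.} We apply Lemma 4.1 with $N=M$ and
$B=\emptyset $. Then $\widehat{\sigma }$ is the zero section of $\xi $. By the
cofibration $S(M)_{+}\rightarrow S^{0}\rightarrow S^{M}$ we must show that its
pullback
\begin{equation*}
\zeta \in \omega _{G}(S(M)\times X;0,\xi )
\end{equation*}
vanishes. Let $p$ be any prime and $P$ a Sylow $p$--subgroup. If $P=1$, then
$\zeta $ restricts to zero over $P$, because any $k$--frame in $M$ gives a
nowhere zero section of $\xi $. If $P\neq 1$, then Lemma 3.1, (3.1) and Lemma
3.3 with $\Sigma =\emptyset $, $Y=X_{+}$ show that (4.1) for the group $P$ is
surjective after localization at $p$. In both cases the restriction of $\zeta
$ to $P$ is $p$--locally zero.

Restriction followed by transfer is multiplication by $[G/P]\in A(G)$. On the
cohomology of a free cell this is multiplication by the index of $P$. It is
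therefore $p$--locally bijective for the free complex $S(M)\times X$. Thus
$\zeta $ vanishes at every prime, and $\zeta =0$.

\smallskip

\noindent \textbf{Step 2.} \textsl{The case $k=n$.} By Step 1 and Lemma 2.1 the
module $M$ is $n$--divisible. Over $R(G)/(e(M))$ the polynomial $\lambda
_{M}(t)$ is then divisible by $(1-t)^{n}$. Having degree at most $n$ and
constant term $1$, it equals $(1-t)^{n}$. Hence $M\equiv n\bmod e(M)$. Since
$e(M)$ vanishes in $K(S(M)/G)$, the bundle $S(M)\times _{G}M$ is stably
trivial. Its rank is $n$ and its base has dimension $2n-1$, so it is trivial.
This proves a).

\smallskip

\noindent \textbf{Step 3.} \textsl{The case $k<n$.} We claim that
\begin{equation}
n<p(n-k+1)\quad \text{for every prime }p\text{ dividing }|G|.  \tag{4.3}
\end{equation}
This is clear if $n\leq p$. Let $n>p$ and $r=\lfloor (k-1)/(p-1)\rfloor $. Then
$n\geq p(r+1)$. Indeed, for $r=1$ the prime $p$ divides $n$ by (4.2), and for
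$r\geq 2$ we have $n\geq p^{r+\nu _{p}(r)}\geq p(r+1)$. Hence
$(p-1)n>p(k-1)$, which is (4.3). By Lemma 4.2 the groups $\pi _{i}(\Phi )$
with $i\leq 2n-2$ have finite order prime to $|G|$.

The group $G$ acts on $S(M)$ and $\Gamma _{k}(M)$ through the connected group
$U(M)$. Altering $\varphi $ on a free orbit of small discs by $\alpha \in \pi
_{2n-1}(\Gamma _{k}(M))$ therefore changes its homotopy class by
\begin{equation}
\lbrack \varphi ]\mapsto \lbrack \varphi ]+|G|\alpha .  \tag{4.4}
\end{equation}
Take $\alpha =c[\varphi ]$, where $1+c|G|$ is divisible by the order of $\pi
_{2n-2}(\Phi )$. After this change the boundary $\partial \lbrack \varphi ]\in
\pi _{2n-2}(\Phi )$ is zero.

Replace $W_{k}(M)\rightarrow \Gamma _{k}(M)$ by its mapping path fibration,
pull it back by $\varphi $, and divide by $G$. We obtain a fibration over
$S(M)/G$ with fibre $\Phi $, any section of which proves a). The obstructions
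lie in the groups $H^{i+1}(S(M)/G;\pi _{i}(\Phi ))$ with $2\leq i\leq 2n-2$.
By transfer these inject into $H^{i+1}(S(M);\pi _{i}(\Phi ))$. Hence only the
top obstruction can be nonzero. Its pullback to the sphere is $\pm \partial
\lbrack \varphi ]=0$, so a section exists.

\smallskip

It remains to find the degrees. Every equivariant self--map of $S(M)$ has
degree $1$ modulo $|G|$. Thus the degree $d$ of a $G$--map $S(M)\rightarrow
W_{k}(M)$ satisfies $d\equiv 1\bmod |G|$ and $h_{n,k}\mid d$. In particular
$h_{n,k}$ is prime to $|G|$, and the two conditions define a single residue
class modulo $|G|h_{n,k}$. The modification (4.4), with $\alpha \in \pi
_{2n-1}(W_{k}(M))$, realizes every integer in this class. $\square $

\bigskip

\noindent \textbf{Proof of Theorem 1.3.} Over the subgroup of order $p^{a}$ the
module $\mathbb{C}^{n}$ is $nx$. By i) of Lemma 2.3 it is $k$--divisible over
all such subgroups if and only if $b_{k}(m)$ divides $n$. The two assertions
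now follow from Theorems 1.2 and 1.1, respectively. $\square $

\subsection{Remarks on earlier work}

The comparison of a Stiefel manifold with a space of equivariant maps between
spheres, used in Lemma 4.2, is classical, see Woodward \cite{W}. Reducing
equivariant vector field problems to fibre homotopy triviality over projective
spaces is the method of \cite{B,N,On,Ob}. The power maps in Lemma 3.1 are
those of Adams \cite{A}. Equivariant $J$--groups and their localization were
developed by tom Dieck \cite{tD} and McClure \cite{Mc}, and Sections 3.1 and
3.2 give a direct proof of the case of that theory which we need. The
comparison of Bernoulli denominators with the numbers $\ell ^{j}-1$ in Theorem
2.5 follows the pattern of \cite{A,AW}. The additional steps taken here are
the evaluation of the $J$--theoretic obstruction by the Euler classes of
cyclic subquotients (Theorems 2.5 and 2.8), and the passage to frames without
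any hypothesis on dimensions (Proposition 4.3 and Section 4.3).

For a free module $M$ of dimension $n$ one has $K(S(M)/G)=R(G)/(e(M))$ and
\begin{equation*}
\lambda _{M}(t)=(-1)^{n}\sum\nolimits_{j}\gamma ^{n-j}(M-n)\,t^{n-j}(t-1)^{j}.
\end{equation*}
Thus $k$--divisibility says that $\gamma ^{i}(M-n)$ vanishes in $K(S(M)/G)$
for $i>n-k$. This is the complex form of Atiyah's necessary condition for the
existence of $k$ independent sections \cite{At}. Theorem 1.2 shows that it is
also sufficient for the bundle $S(M)\times _{G}M$.

Duan and Huang \cite{DH} consider $\mathbb{Z}/m$--maps $S^{2r-1}\rightarrow
W_{k}(\mathbb{C}^{n})$ for all $n-k<r\leq n$. For $r=n$ they show that, if
$h_{n,k}=1$, the set of degrees is either empty or $1+m\mathbb{Z}$. They also
construct such maps for $k=2$ when $n$ is even and $m$ divides both $n$ and
$\binom{n}{2}$. Our way of changing the degree of a given equivariant map is
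of the same kind as theirs. Theorems 1.2 and 1.3 answer their existence
problem completely for $r=n$, and express the set of degrees by the
non--equivariant number $h_{n,k}$. We do not compute $h_{n,k}$, and the cases
$r<n$ of their problem are not treated here.

\section{Computations}

This section proves Lemmas 2.3 and 2.4. We keep the notation of Section 2.2,
and of the earlier results we use only Lemma 2.2.

\subsection{Binomial coefficients}

\noindent \textbf{Lemma 5.1.} \textsl{Let $n\geq 0$ and let $d_{1},\ldots
,d_{r}$ be positive integers. Then $\nu _{p}\binom{n}{j}\geq d_{j}$ for all
$1\leq j\leq r$ if and only if $\nu _{p}(n)\geq d_{j}+\nu _{p}(j)$ for all
$1\leq j\leq r$.}

\bigskip

\noindent \textbf{Proof.} We may assume that $n>0$. Put $v=\nu _{p}(n)$. For
$1\leq j\leq p^{v}$ the formula
\begin{equation*}
\binom{n}{j}=\frac{n}{j}\prod_{0<i<j}\frac{n-i}{i}
\end{equation*}
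gives $\nu _{p}\binom{n}{j}=v-\nu _{p}(j)$. Hence the two conditions agree if
$r\leq p^{v}$. If $r>p^{v}$, both fail at $j=p^{v}$. $\square $

\bigskip

The next observation follows by induction on $j$.

\begin{enumerate}
\item[(5.1)] Let $v$ be $y^{d}$ times a unit of $\mathbb{Z}_{(p)}[y]/(y^{k})$,
where $d\geq 1$, and let $c_{j}\in \overline{R}\otimes \mathbb{Q}$. Then $\sum
c_{j}v^{j}$ is integral if and only if $c_{j}\in \overline{R}$ whenever
$dj<k$.
\end{enumerate}

\noindent \textbf{Proof of Lemma 2.3.} i) We have
\begin{equation*}
\Theta (nx)=\sum\nolimits_{j}\tbinom{n}{j}x^{j}(x-1)^{-j}y^{j}.
\end{equation*}
By Lemma 5.1 it suffices to show, for $c\in \mathbb{Z}_{(p)}$ and $j\geq 1$,
that
\begin{equation}
c(x-1)^{-j}\in \overline{R}\quad \text{if and only if}\quad \nu _{p}(c)\geq
a+\left\lfloor \tfrac{j-1}{p-1}\right\rfloor .  \tag{5.2}
\end{equation}
This is the known order of the reduced Hopf class in the $K$--theory of a lens
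space (compare \cite{KS}), and we include a proof. Put $z=x-1$ and
$g(z)=((1+z)^{m}-1)/z$. The left side of (5.2) means that $c$ lies in the
ideal $(z^{j},g)$ of $\mathbb{Z}_{(p)}[z]$. Equivalently, the power series
$c/g$ has $p$--integral coefficients in degrees below $j$.

For $i<m$ the coefficient of $z^{i}$ in $g/m$ is $\binom{m-1}{i}/(i+1)$. Its
valuation is $-\nu _{p}(i+1)\geq -i/(p-1)$, with equality exactly for $i=0$ and
$i=p-1$. Expanding the reciprocal as a geometric series, we see that the
coefficient of $z^{i}$ in $m/g$ has valuation at least $-i/(p-1)$. Equality
holds when $p-1$ divides $i$, since exactly one term of the expansion attains
the bound. This proves (5.2).

ii) For $m=p$ we have
\begin{equation*}
\Theta (x+\cdots +x^{p-1})=\frac{1+t+\cdots +t^{p-1}}{p}=u+\frac{y^{p-1}}{p},
\end{equation*}
where $u\in \mathbb{Z}[y]$ has constant term $1$. The $n$--th power of this
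element is $u^{n}\sum \binom{n}{j}p^{-j}v^{j}$ with $v=y^{p-1}/u$. By (5.1) it
is integral if and only if $\nu _{p}\binom{n}{j}\geq j$ for $1\leq j\leq
(k-1)/(p-1)$. Now apply Lemma 5.1.

iii) For $m=4$ evaluation at $x=\sqrt{-1}$ and $x=-1$ identifies
$\overline{R}$ with the ring of pairs in $\mathbb{Z}_{(2)}[\sqrt{-1}]\times
\mathbb{Z}_{(2)}$ whose entries have the same residue in $\mathbb{F}_{2}$. We
have
\begin{equation*}
\Theta (x+x^{-1})=t(1+\epsilon w),\qquad \epsilon =(2-x-x^{-1})^{-1}=(\tfrac{1}
{2},\tfrac{1}{4}),\qquad w=y^{2}/t.
\end{equation*}
For $j\geq 1$ the element $c\epsilon ^{j}$ lies in $\overline{R}$ if and only
if $\nu _{2}(c)\geq 2j+1$. The assertion follows from (5.1) and Lemma 5.1.
$\square $

\subsection{Bernoulli numbers}

\noindent \textbf{Proof of Lemma 2.4.} From $(1-xe^{s})\sum_{i=0}^{m-1}
x^{i}e^{is}=1-e^{ms}$ and $\sum_{i=0}^{m-1}x^{i}=0$ we obtain
\begin{equation*}
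\sum_{j\geq 1}\beta _{j}(1)\frac{s^{j-1}}{(j-1)!}=1-\frac{1}{1-xe^{s}}
=1+\sum_{i=1}^{m-1}x^{i}\,\frac{e^{is}-1}{e^{ms}-1}.
\end{equation*}
Expand $\beta _{j}(1)$ in the basis $x,\ldots ,x^{m-1}$ of $\overline{R}$. By
the generating function of the Bernoulli polynomials $B_{j}(\cdot )$, the
coefficient of $x$ is, up to an integer,
\begin{equation*}
\frac{m^{j-1}}{j}\left( B_{j}(\tfrac{1}{m})-B_{j}(0)\right) =\frac{1}{mj}
\sum_{r=0}^{j-1}\binom{j}{r}B_{r}m^{r}.
\end{equation*}
Here $B_{0}=1$, $B_{1}=-\frac{1}{2}$, and $\nu _{p}(B_{r})\geq -1$ for all $r$
by the theorem of von Staudt and Clausen. Since $m>2$, every term of the sum
with $r\geq 1$ is divisible by $p$. The coefficient therefore has valuation
exactly $-a-\nu _{p}(j)$, and the lemma follows. $\square $

\end{document}
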